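# Exact reconstruction of the inflationary potential with Non-Bunch Davies initial conditions: sharp bounds and the NANOGrav 15-year signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconstruct canonical single-field inflation from its power spectra for a general Non-Bunch Davies (NBD) initial state, with no slow-roll expansion and no ansatz for the potential. A variational formula gives the expansion history, with a sharp error bar set by the initial occupation numbers. We prove that de Sitter space maximizes the tensor power among all histories that obey the null energy condition and share its initial Hubble rate. We also obtain exact forms of the red-tilt condition and the Lyth bound, and the least back-reaction of any enhanced tensor spectrum. For $H_*\le10^{-4}M_{\rm pl}$, a state that is present at CMB horizon exit and produces the NANOGrav signal must carry over $10^{22}$ times the available energy, whatever the potential and reheating history.

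## I. Introduction

Pulsar timing has given evidence for a nanohertz gravitational wave background [1]. An inflationary origin requires a strongly blue tensor spectrum [2], which slow-roll inflation in the Bunch Davies (BD) state does not provide [3]. NBD states can tilt the spectrum blue [4] and have been applied to this signal [5,6]. On that basis Choudhury [7] reconstructed a sub-Planckian potential $V_0+A\phi^p-B\phi^q+C\phi^s$ with an inflection point. That construction matches slow-roll formulae at one pivot scale and treats the NBD factors as adjustable.

Three other lines of work bear on the problem.

- Inverse scattering reconstructs inflation beyond slow roll [8,9], most recently from both scalar and tensor spectra [10]. These works assume the BD state.
- Back-reaction limits excited states. Aravind, Lorshbough and Paban [11] treated nearly scale-invariant Bogoliubov coefficients in slow roll and left the scale-dependent case open. Giovannini [12] found that nanohertz gravitons must start very close to the vacuum. A limit on the initial state does not, however, say how much a general background can amplify it later.
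- The Lyth bound [13] has been extended to general single-field theories [14], and an exact upper bound on the excursion is known for non-attractor phases [15].

Here the background and the state vary together. The main result is the reconstruction formula (17). It is accompanied by four bounds, (8), (12), (14) and (23). Each can be saturated, and to our knowledge each is new in this generality. They replace the approximate relations of [7], and they show that its interpretation of the NANOGrav signal cannot be maintained.

Two tools are borrowed. The passage from a perturbation to its conjugate momentum is the duality of Brustein, Gasperini and Veneziano [16]. The extremal problem in Sec. V is the reproducing-kernel problem of Krein–de Branges spectral theory [17].

Sec. II collects the inputs. Sec. III treats the tensor amplitude and tilt, and Sec. IV the back-reaction. Sec. V reconstructs the potential, and Sec. VI bounds the field excursion. Sec. VII applies the results to NANOGrav, and Sec. VIII concludes.

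## II. Exact inputs for potential reconstruction

We first separate each spectrum into a background factor and a state factor. We use Einstein gravity and linear, unsourced perturbations of a smooth, spatially flat, expanding universe. "Exact" always refers to this setting.

**1. Background.** The state is specified at a conformal time $\tau_i$. The spectra are evaluated at a later time $\tau_f$, usually the end of inflation. Put $s=\tau_f-\tau\in[0,L]$, and let a prime denote $d/ds$. With $\epsilon=-\dot H/H^2$, define

$$
b_t=\frac1a,\qquad b_\zeta=\frac1{a\sqrt{2\epsilon}},\qquad U=\frac{b''}{b}.\tag{1}
$$

We omit the sector label when a formula holds for both. Differentiation gives

$$
b_t'=H,\qquad U_t=\epsilon a^2H^2\ge0.\tag{2}
$$

The inequality is the null energy condition (NEC), which every canonical potential satisfies. For statements about scalars we also assume a single canonical field, $\epsilon>0$ and $b_\zeta'(L)>0$. The last condition holds if the evolution starts in slow roll. Steps, resonances and ultra-slow-roll phases are allowed afterwards.

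We write $x_i=k/(a_iH_i)$ and $x_f=k/(a_fH_f)$.

**2. Dual oscillator.** Expand in real standing waves. Set $\zeta=\psi/M_{\rm pl}$, and $h_\lambda=2\psi/M_{\rm pl}$ for each unit-normalized polarization. Every mode then has the action $\frac12\int d\tau\,b^{-2}[(\partial_\tau\psi)^2-k^2\psi^2]$. The equation of motion and the canonical commutator give

$$
q:=\frac{\partial_\tau\psi}{kb},\quad p:=\partial_\tau q,\quad k\psi=-(bp+b'q),\quad \partial_\tau p=(U-k^2)q,\quad [q,p]=i.\tag{3}
$$

For tensors this variable has a potential of definite sign, unlike the usual $\partial_\tau^2a/a$.

**3. Initial state.** At $\tau_i$ let $c=(kq+ip)/\sqrt{2k}$. Let $N(k)$ be $\langle c^\dagger c\rangle$ averaged over all modes of wave number $k$, including polarizations. The state with $N=0$ is the BD vacuum of the background continued into the past with $U=0$. For tensors this continuation is de Sitter space.

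The actual state may be mixed, non-Gaussian, entangled or chiral. We assume only that $k^2N$ is integrable at $k=0$ and that $N$ is bounded outside each neighbourhood of $k=0$.

**4. Power spectra.** Let $u(k,s)$ solve

$$
u''=(U-k^2)u,\qquad u(k,0)=b(0),\qquad u'(k,0)=b'(0),\tag{4}
$$

so that $u(0,s)=b(s)$. Define

$$
E(k)=e^{ikL}\,(u'-iku)\big|_{s=L},\qquad R(k)=|E(k)|.\tag{5}
$$

For real $k>0$ we have $R>0$, since $u$ and $u'$ are real and cannot vanish together. Also $R(0)=b'(L)>0$.

By (3) and (4), $up+u'q$ is conserved. Hence $k\psi(\tau_f)=-RX/\sqrt{2k}$, where $X=e^{i\theta}c+e^{-i\theta}c^\dagger$ and $\theta=\arg(u'-iku)|_{s=L}$. Therefore

$$
P_t:=\frac{\pi^2M_{\rm pl}^2}{2}\Delta_t^2=R_t^2\,\mathcal Y,\qquad P_\zeta:=4\pi^2M_{\rm pl}^2\Delta_\zeta^2=R_\zeta^2\,\mathcal J,\qquad r=\frac{8P_t}{P_\zeta}.\tag{6}
$$

Here $\mathcal Y$ and $\mathcal J$ are the mode averages of $\langle X^2\rangle$ in the two sectors. They generalize the NBD factors of [7] and equal one in the vacuum.

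**5. Range of the NBD factors.** Let $\tilde X$ be $X$ with $\theta$ shifted by $\pi/2$. Then $X^2+\tilde X^2=4c^\dagger c+2$, and the uncertainty relation gives $\langle X^2\rangle\langle\tilde X^2\rangle\ge1$. Averaging over modes and using the convexity of $1/y$ gives the familiar squeezing bound

$$
\mathcal Y+\mathcal Y^{-1}\le4N_t+2,\qquad\text{i.e.}\qquad|\ln\mathcal Y|\le\sigma(N_t),\quad\sigma(N):=2\,{\rm arcsinh}\sqrt N.\tag{7}
$$

The same holds for $\mathcal J$ and $N_\zeta$. A pure Bogoliubov state with principal axes $X,\tilde X$ attains equality, for any prescribed positive $\mathcal Y(k)$.

If $N$ is unrestricted, any potential can therefore be made to fit any spectra. No feature of $V$, including an inflection point, can be inferred without a limit on $N$.

## III. Blue-tiltedness through exact consistency conditions

We now determine how much tensor power the background can supply. Set $\Delta_0^2=2H_i^2/(\pi^2M_{\rm pl}^2)$.

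**Result 1 (de Sitter space is extremal).** *For every history obeying the NEC and every $k>0$,*

$$
R_t^2\le(1+x_f^2)H_i^2,\qquad\text{and hence}\qquad\Delta_t^2(k)\le(1+x_f^2)\,\Delta_0^2\,e^{\sigma(N_t(k))}.\tag{8}
$$

*The first inequality is an equality if and only if $H$ is constant.*

*Proof.* Put $m=e^{iks}u$, $b_f=1/a_f$ and $g_k(s)=\int_0^se^{2ikt}dt$. Equation (4) is equivalent to

$$
m(k,s)=b_f\frac{1+e^{2iks}}2+H_f\,g_k(s)+\int_0^sg_k(s-t)\,U(t)\,m(k,t)\,dt.\tag{9}
$$

For ${\rm Im}\,k\ge0$ we have $|e^{2iks}|\le1$ and $|g_k|\le g_0$. Since $U\ge0$, each term of the convergent iteration of (9) is bounded in modulus by its value at $k=0$. Thus $|m(k,s)|\le m(0,s)=b_t(s)$.

Integrating the identity $[e^{iks}(u'-iku)]'=Um$ gives

$$
E(k)=H_f-ikb_f+\int_0^LUm\,ds,\qquad\Big|\int_0^LUm\,ds\Big|\le\int_0^Lb_t''\,ds=H_i-H_f.\tag{10}
$$

For real $k>0$ it follows that

$$
R_t\le H_f\sqrt{1+x_f^2}+H_i-H_f\le H_i\sqrt{1+x_f^2}.
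$$

The last step is strict unless $H_i=H_f$. In that case $U=0$ and both steps are equalities. Equations (6) and (7) then give the bound on $\Delta_t^2$. ∎

The NEC does not force the local tilt to be negative. For $b_f\to0$ and to first order in $U$, (10) gives $\ln R_t=\ln H_f+\int U\sin(2ks)\,ds/(2k)$. This oscillates in $k$ when $U$ is sharply peaked.

The slow-roll statement $n_t\le0$ does survive after smoothing over a few e-folds in $k$. Define

$$
\bar n_t(\kappa)=\frac{d}{d\ln\kappa}\int_{-\infty}^\infty\frac{dy}{\pi\cosh y}\,\ln\Delta_t^2(\kappa e^y).\tag{11}
$$

For a power law this equals $n_t$.

**Result 2 (exact red-tilt condition).** *Under the NEC, with $x_f$ evaluated at $k=\kappa$,*

$$
\bar n_t(\kappa)\le\frac{2x_f}{1+x_f}+\int_{-\infty}^\infty\frac{|\sinh y|\,dy}{\pi\cosh^2y}\,\sigma\big(N_t(\kappa e^y)\big).\tag{12}
$$

*The de Sitter vacuum gives equality.*

*Proof.* At $k=i\kappa$, every term in the iteration of (9) is nonnegative and nonincreasing in $\kappa$. So $E(i\kappa)=\kappa b_f+\Phi(\kappa)$, with $\Phi\ge H_f$ and $d\Phi/d\kappa\le0$.

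The entire function $E$ has no zeros with ${\rm Im}\,k\ge0$. Real zeros were excluded in Sec. II. At a zero with ${\rm Im}\,k>0$, the solution $u$, continued with $U=0$ beyond $L$, would decay as $e^{iks}$. It would be an eigenfunction of a self-adjoint operator, which forces $k=i\kappa$. But $E(i\kappa)>0$.

By (10), $\ln|E|$ grows only logarithmically in the upper half-plane, so it equals its Poisson integral. With $k=\kappa e^y$ this reads

$$
\ln E(i\kappa)=\frac2\pi\int_0^\infty\frac{\kappa\ln R_t(k)}{k^2+\kappa^2}\,dk=\int\frac{dy}{\pi\cosh y}\ln R_t(\kappa e^y).
$$

The factor $R_t^2$ therefore contributes to (11) the amount

$$
\frac{2\kappa\,(b_f+d\Phi/d\kappa)}{\kappa b_f+\Phi}\le\frac{2\kappa b_f}{\kappa b_f+H_f}=\frac{2x_f}{1+x_f}.
$$

For the factor $\mathcal Y$, move the derivative onto the kernel. Its contribution is $\int dy\,\sinh y\,\ln\mathcal Y(\kappa e^y)/(\pi\cosh^2y)$, which (7) bounds as claimed. ∎

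On super-Hubble scales the first term in (12) is negligible. A positive smoothed tilt must then come from excited quanta.

## IV. Least back-reaction of a Non-Bunch Davies state

We next find the minimum energy of those quanta. As in [11], their energy density at $\tau_i$ is $\rho=(\pi^2a_i^4)^{-1}\int k^3N_t\,dk$. Their share of the total is

$$
\Omega_i=\frac{\rho}{3M_{\rm pl}^2H_i^2}=\frac{\Delta_0^2}{6}\int x_i^4\,N_t\,d\ln k.\tag{13}
$$

The choice of oscillator is immaterial inside the horizon. By (3),

$$
p^2+k^2q^2=a^2\big[(\partial_\tau\psi)^2+(k\psi+\partial_\tau\psi/x_i)^2\big],
$$

which is the usual gravitational wave energy form up to a factor $1+O(1/x_i)$. The Friedmann equation requires $\Omega_i\le1$.

**Result 3 (least cost of a spectrum).** *Let $\tilde\Delta^2=\Delta_t^2/(1+x_f^2)$ and $(y)_+=\max(y,0)$. Every NEC history with initial Hubble rate $H_i$, in every state, satisfies*

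$$
\Omega_i\ge\frac1{24}\int d\ln k\;x_i^4\,\frac{(\tilde\Delta^2-\Delta_0^2)_+^2}{\tilde\Delta^2}.\tag{14}
$$

*For each target $\tilde\Delta^2(k)\ge\Delta_0^2$, a Bogoliubov state on de Sitter space attains equality.*

*Proof.* By (6) and (8), $\mathcal Y\ge\tilde\Delta^2/\Delta_0^2$. By (7), $N_t\ge(\mathcal Y-1)^2/(4\mathcal Y)$, and this function increases for $\mathcal Y\ge1$. Substitution in (13) gives (14). In de Sitter space the first inequality is an equality, and the state described below (7) saturates the second. ∎

Thus (14) is the minimum over all potentials and all states, including all phases and polarizations. The minimizing configuration is self-consistent when the right side is small.

## V. Framework of exact inflaton potential reconstruction

Our aim here is to recover the background from the spectra when only the occupation numbers of the state are constrained.

### A. Variational setup

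Fix $0<S\le L$. Consider the trial functions $G(k)=\int_0^S\gamma(t)\cos kt\,dt$ with real $\gamma\in L^2(0,S)$. For a spectrum $P$ as in (6), define

$$
\|G\|_P^2=\frac2\pi\int_0^\infty\frac{k^2G(k)^2}{P(k)}\,dk,\qquad\frac1{\mathcal D_S[P]}=\inf_{G(0)=1}\|G\|_P^2.\tag{15}
$$

The functional $\mathcal D_S$ is monotone in $P$ and homogeneous of degree one. We show below that the infimum has a unique minimizer $G_S$. It defines a normalized average over $k$:

$$
\langle f\rangle_S=\int_0^\infty W_S\,f\,dk,\qquad W_S=\frac2\pi\,\mathcal D_S[P]\,\frac{k^2G_S^2}{P}.\tag{16}
$$

Both $\mathcal D_S[P]$ and $W_S$ are computed from the spectrum alone.

**Result 4 (reconstruction).** *Let $D(S)=\int_0^Sb^2ds$ belong to the true background. In either sector, for every state and every $S\le L$,*

$$
\boxed{\;\left|\ln\frac{\mathcal D_S[P]}{D(S)}\right|\le2\,{\rm arcsinh}\sqrt{\langle N\rangle_S}\;}\tag{17}
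$$

*In the vacuum, $D(S)=\mathcal D_S[P]$. The bound can be attained with either sign.*

*Proof. Step 1: the vacuum.* Continue $U$ by zero beyond $L$. Consider $-d^2/ds^2+U$ on the half-line, with the boundary condition satisfied by $u$. We use two standard facts of Sturm–Liouville theory [18].

(i) There is a continuous kernel $K$, independent of $k$, such that

$$
u(k,s)=b(0)\Big[\cos ks+\int_0^sK(s,t)\cos kt\,dt\Big].
$$

(ii) If the operator has no negative eigenvalue, then every real $g\in L^2(0,S)$ satisfies

$$
\int_0^Sg^2ds=\frac2\pi\int_0^\infty\Big(\int_0^Sg\,u\,ds\Big)^2\frac{k^2dk}{R^2}.\tag{18}
$$

The zero-energy solution $b$ is positive on $[0,L]$ and increases linearly beyond $L$. Sturm's oscillation theorem then excludes negative eigenvalues, so (ii) applies.

By (i), $G=\int_0^Sg\,u\,ds$ is a trial function, with $\gamma(t)=b(0)[g(t)+\int_t^SK(s,t)g(s)\,ds]$. This Volterra map is invertible on $L^2(0,S)$, so every trial function arises in this way.

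Now $G(0)=\int_0^Sgb\,ds$, and (18) says $\|G\|_{R^2}^2=\int_0^Sg^2ds$. Cauchy–Schwarz gives $G(0)^2\le D(S)\|G\|_{R^2}^2$, with equality for $g\propto b$. Hence $\mathcal D_S[R^2]=D(S)$.

*Step 2: the minimizer.* The function $R$ is continuous and positive. Equation (9) and the identity in (10) hold for either sign of $U$, with $b_f,H_f$ replaced by $b(0),b'(0)$. They give $R/k\to b(0)$ at large $k$. By (7), the weight $k^2/P$ is therefore integrable near zero and lies between two positive constants for $k\ge1/S$.

We also have $\int_0^\infty G^2dk=\frac\pi2\|\gamma\|^2$ and $G^2\le S\|\gamma\|^2$. The range $k\ge1/S$ thus contributes at least $(\frac\pi2-1)\|\gamma\|^2$ to this integral. It follows that $\|G\|_P$ is equivalent to $\|\gamma\|$.

The trial functions therefore form a Hilbert space on which $G\mapsto G(0)$ is continuous. The Riesz theorem gives a unique minimizer, and

$$
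G(0)=\mathcal D_S[P]\,(G,G_S)_P\qquad\text{for every trial function }G.
$$

*Step 3: comparison.* For any other positive spectrum $\tilde P$, we claim

$$
\frac1{\langle P/\tilde P\rangle_S}\le\frac{\mathcal D_S[\tilde P]}{\mathcal D_S[P]}\le\langle\tilde P/P\rangle_S.\tag{19}
$$

For the left inequality, use $G_S$ as a trial function for $\tilde P$:

$$
\frac1{\mathcal D_S[\tilde P]}\le\|G_S\|_{\tilde P}^2=\frac{\langle P/\tilde P\rangle_S}{\mathcal D_S[P]}.
$$

For the right inequality, take any $G$ with $G(0)=1$. Step 2 and Cauchy–Schwarz give

$$
1=\mathcal D_S[P]^2\,(G,G_S)_P^2\le\mathcal D_S[P]\,\|G\|_{\tilde P}^2\,\langle\tilde P/P\rangle_S.
$$

Taking the infimum over $G$ proves the claim.

*Step 4: the state.* Put $\tilde P=R^2$ in (19). For tensors this gives

$$
\langle\mathcal Y\rangle_S^{-1}\le D(S)/\mathcal D_S[P]\le\langle\mathcal Y^{-1}\rangle_S.
$$

The product of the two averages is at least one. By (7), their sum is at most $4\langle N\rangle_S+2$. Each average $y$ therefore obeys $y+1/y\le4\langle N\rangle_S+2$, so $y\le e^{\sigma(\langle N\rangle_S)}$. This proves (17), and the scalar case is identical. Constant $N$ with $\mathcal Y=e^{\pm\sigma(N)}$ gives equality, by homogeneity. ∎

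### B. Fixing the potential from the spectra

The function $D_t$ determines $b_t=\sqrt{D_t'}$. The Friedmann equations read $\dot\phi^2=2M_{\rm pl}^2\epsilon H^2$ and $V=M_{\rm pl}^2H^2(3-\epsilon)$. With (2) they give the potential in parametric form:

$$
V=M_{\rm pl}^2\big(3b_t'^2-b_tb_t''\big),\qquad\phi=\phi_f\pm\sqrt2\,M_{\rm pl}\int_0^s\sqrt{b_t''/b_t}\;d\tilde s.\tag{20}
$$

This covers the whole field range traversed.

The scalar spectrum can be used instead. Equation (1) and $H'=\epsilon H^2/b_t$ give

$$
2\epsilon=\frac{D_t'}{D_\zeta'},\qquad b_t'=H,\qquad H'=\frac{b_tH^2}{2D_\zeta'}.\tag{21}
$$

Given $D_\zeta$, $a_f$ and $H_f$, the last two equations fix $b_t$ and hence $V$. The need to supply an energy scale is the known degeneracy of scalar reconstruction [19].

The first relation in (21) is the exact form of $r=16\epsilon$. Indeed, in the scale-invariant vacuum limit $D=PS^3/3$. We then recover $r=16\epsilon$ and $V=\frac32\pi^2r\Delta_\zeta^2M_{\rm pl}^4$.

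### C. Size of the error

Let $D_\pm(S)=e^{\pm\sigma(\langle N_t\rangle_S)}\mathcal D_S[P_t]$. Since $b_t$ increases, any step $\delta$ that stays within the interval gives

$$
\frac{D_-(S)-D_+(S-\delta)}\delta\le b_t(S)^2\le\frac{D_+(S+\delta)-D_-(S)}\delta.\tag{22}
$$

Since $b_t$ is convex, $H=b_t'$ lies between its backward and forward difference quotients. So (17) also brackets $H$, and with it $V$, because $2M_{\rm pl}^2H^2\le V\le3M_{\rm pl}^2H^2$ during inflation. It does not control derivatives of $V$ pointwise.

As an example, take data of de Sitter form, $P=A^2+B^2k^2$ with $A,B>0$. This is the vacuum spectrum of $\hat b=B+As$, for which $|\hat u|\le\hat b$. Step 1 gives $|G_S|\le1$ and $\mathcal D_S\le A^2\ell^3/3$, where $\ell=S+B/A$ is the comoving Hubble radius of the fit. Hence

$$
\langle N\rangle_S\le\frac{4\pi\ell^3}3\int\frac{d^3k}{(2\pi)^3}N(k).
$$

The right side is the number of initial quanta per polarization in one Hubble volume. Since $\sigma(N)\le2\sqrt N$, the resulting bound on the error falls as $e^{-3\Delta\mathcal N/2}$ with the number of e-folds elapsed.

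Real data cover a finite range of $k$. Inequality (19) also bounds the change in the reconstruction between any two extrapolations beyond that range.

## VI. Field excursion beyond slow roll

The monotonicity of $\mathcal D_S$ gives a Lyth bound that holds even where $r=16\epsilon$ fails. Consider the interval $0\le s\le S_1$, which lasts $\Delta\mathcal N$ e-folds. Define

$$
r_{\min}=\inf_{k>0}r(k),\qquad\Sigma=\sup_{S\le S_1}\big[\sigma(\langle N_t\rangle_S)+\sigma(\langle N_\zeta\rangle_S)\big],
$$

where each average uses the window of its own sector.

**Result 5.** *If $V\ge0$, then*

$$
\frac{|\Delta\phi|}{M_{\rm pl}}\ge\Delta\mathcal N\sqrt{\frac{r_{\min}}8}\;e^{-\Sigma/2}.\tag{23}
$$

*Power-law inflation in the vacuum gives equality.*

*Proof.* Let $r_e=r_{\min}e^{-\Sigma}$, which we may assume positive. Since $P_t\ge r_{\min}P_\zeta/8$, we have $\mathcal D_S[P_t]\ge r_{\min}\mathcal D_S[P_\zeta]/8$. Result 4 turns this into $D_t\ge r_eD_\zeta/8$, that is,

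$$
F(S):=\int_0^Sb_t^2\Big(\frac{16}{r_e}-\frac1\epsilon\Big)ds\ge0\qquad(S\le S_1).
$$

Put $\omega=H/b_t^3$, so that $d\mathcal N=\omega b_t^2\,ds$. The condition $V\ge0$ means $\epsilon\le3$, and so $\omega'=(\epsilon-3)H^2/b_t^4\le0$. Integration by parts gives

$$
\int\Big(\frac{16}{r_e}-\frac1\epsilon\Big)d\mathcal N=\omega(S_1)F(S_1)-\int_0^{S_1}\omega'F\,ds\ge0.
$$

The e-fold average of $1/\epsilon$ is thus at most $16/r_e$. Jensen's inequality for $y^{-1/2}$ now yields

$$
\frac{|\Delta\phi|}{M_{\rm pl}}=\int\sqrt{2\epsilon}\,d\mathcal N\ge\Delta\mathcal N\sqrt{r_e/8}.
$$

For constant $\epsilon$ we have $b_\zeta=b_t/\sqrt{2\epsilon}$. In the vacuum this gives $r=16\epsilon$ at every $k$, so equality holds. ∎

Arbitrary scale dependence of the excitations, the case left open in [11], therefore weakens the bound by at most $e^{-\Sigma/2}$. The infimum of $r$ runs over all scales. Models in which $r$ drops on small scales can still have sub-Planckian excursions.

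## VII. Benchmarks and implications for NANOGrav

To compare with data without a model of reheating, we extend (8) to later times. Let $\mathcal E(k,\tau)$ be the sum of the dimensionless spectra of $h_{ij}$ and $k^{-1}\partial_\tau h_{ij}$. Then

$$
\mathcal E(k,\tau)\le(1+2x_f^2)\,\Delta_0^2\,e^{\sigma(N_t)}\qquad\text{for all }\tau\ge\tau_f.\tag{24}
$$

To see this, write $\partial_\tau\psi(\tau_f)=kb_fq(\tau_f)=(vp+v'q)|_{s=L}$. Here $v$ solves the equation in (4) with $v(0)=0$ and $v'(0)=kb_f=x_fH_f$. The iteration used for Result 1 gives $|v|\le x_fb_t$, and then $|v'-ikv|_{s=L}\le x_fH_i$. The velocity term thus adds at most $x_f^2\Delta_0^2e^{\sigma(N_t)}$ to (8). After $\tau_f$,

$$
\partial_\tau\big[\psi^2+k^{-2}(\partial_\tau\psi)^2\big]=-4aHk^{-2}(\partial_\tau\psi)^2\le0,
$$

which proves (24). Since $N=(e^\sigma-1)^2/(4e^\sigma)$, the bound (14) also holds with $\tilde\Delta^2$ replaced by $\mathcal E/(1+2x_f^2)$.

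The NANOGrav fit is $h_c=2.4^{+0.7}_{-0.6}\times10^{-15}(f\cdot{\rm yr})^{-2/3}$ [1]. Even at its lower limit, $h_c\ge4\times10^{-15}$ between 4 and 8 nHz. This band is $k_1\le k\le2k_1$, with $k_1=2.6\times10^6\,{\rm Mpc}^{-1}$. We take these modes to be far outside the horizon at the end of inflation, and consider two cases.

- **Benchmark A: arbitrary reheating.** We assume standard cosmology only below $T=4$ MeV, when $a/a_0=4.2\times10^{-11}$. The band then has $k/aH>50$, so $h_c^2=\frac14(a/a_0)^2\mathcal E$ to a few percent. The signal requires $\mathcal E\ge\Delta_{\rm req}^2=3\times10^{-8}$. We allow $H_i\le10^{-4}M_{\rm pl}$, five times the vacuum slow-roll limit from $r<0.036$ [20].

- **Benchmark B: re-entry during radiation domination.** Here $\Omega_{\rm GW}h^2\lesssim\Omega_rh^2\Delta_t^2/24$ [3], with $\Omega_rh^2=4.2\times10^{-5}$. The signal has $\Omega_{\rm GW}h^2\ge1.6\times10^{-10}$, so $\Delta_t^2\ge\Delta_{\rm req}^2=9\times10^{-5}$. We allow $H_i\le5\times10^{-3}M_{\rm pl}$.

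In both cases $\Delta_0^2\le\Delta_{\rm req}^2/10$. With $x_1=k_1/(a_iH_i)$, integrating (14) over the band gives

$$
\Omega_i\ge\frac{0.81}{24}\cdot\frac{15}4\,x_1^4\Delta_{\rm req}^2>\frac18x_1^4\Delta_{\rm req}^2.\tag{25}
$$

When the pivot $k_*=0.05\,{\rm Mpc}^{-1}$ leaves the horizon, $x_1=5.2\times10^7$. Substitution gives:

| Benchmark | $\Delta_{\rm req}^2$ | $\Omega_i$ at pivot exit | $\Omega_i\le1$ requires |
|---|---|---|---|
| A | $3\times10^{-8}$ | $>2\times10^{22}$ | $x_1<130$ |
| B | $9\times10^{-5}$ | $>7\times10^{25}$ | $x_1<18$ |

The band may lie above the effective field theory cutoff at pivot exit. Since $H$ does not increase, (25) also applies on every later slice. Suppose each mode is instead excited when its physical momentum falls to a scale $\Lambda$. The slice on which $2k_1/a=\Lambda$ then requires $\Lambda<260H$ in case A and $\Lambda<36H$ in case B. Production this close to horizon exit is not excluded by our bound, but it needs a source acting during inflation.

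The value $H_*=2\times10^{-5}M_{\rm pl}$ used in [6] falls under case A. The value $1.4\times10^{-3}M_{\rm pl}$ used in [7] lies within the range of case B.

The first benchmark of [7] also takes $\mathcal Y\sim10^{-20}$, and it is argued there that suitable phases or polarizations remove the back-reaction. Equation (7) instead forces $N_t>10^{19}$ for every such choice. Then (13) gives $d\Omega_i/d\ln k>10^{11}$ already at $x_i=1$.

## VIII. Conclusion

Equations (15), (17) and (20) reconstruct inflation without slow roll or a polynomial ansatz. They also state how far an NBD state can distort the answer. The same framework gives an exact Lyth bound and, through the positivity of the dual tensor potential, sharp bounds on the tensor amplitude, the smoothed tilt and the back-reaction.

Within the stated ranges of $H$, no canonical potential and no state present at CMB horizon exit can produce the NANOGrav signal from freely propagating tensor modes. This conclusion does not cover sourced waves, including scalar-induced ones, nor violation of the NEC or a modified tensor action.
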